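\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Superlinear nonlocal Neumann BVPs]{Existence and non-existence for superlinear problems with arbitrary nonlocal Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the nonlocal boundary conditions of Neumann type for which superlinearity alone forces a second order equation to have a nontrivial solution: they are exactly the self-adjoint two-point conditions. If the conditions involve the interior of the interval and the slopes of the nonlinearity at zero and at infinity are large, we show that these slopes force a nontrivial solution if and only if the fixed point index changes. On the other hand, for nonlinearities of Nehari type with uniform growth, which need only be measurable in the independent variable, we obtain solutions with any large number of zeros under every nonlocal Neumann condition. No sign, smallness or non-resonance assumption is placed on the boundary functionals. Some examples are given.
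\end{abstract}

\maketitle

\section{Introduction}
This paper deals with nontrivial solutions of the equation
\begin{equation}\label{eq}
u''(t)+h(t,u(t))=0,\quad t\in(0,1),
\end{equation}
under the nonlocal boundary conditions (BCs)
\begin{equation}\label{bc}
u'(0)=\alpha[u],\quad u'(1)=\beta[u],
\end{equation}
where
\begin{equation}\label{st}
\alpha[u]=\int_0^1u(s)\,dA(s),\quad \beta[u]=\int_0^1u(s)\,dB(s)
\end{equation}
and $dA$, $dB$ are \emph{arbitrary} finite signed measures on $[0,1]$. Multi-point and integral BCs are of this form. Such a boundary value problem (BVP) describes the steady states of a heated bar whose ends are regulated according to the readings of some sensors.

Infante, Pietramala and Tojo~\cite{IPT} rewrote \eqref{eq}--\eqref{bc} as a perturbed Hammerstein equation with a non-negative nonlinearity. Building on \cite{IW,WI,WL}, they obtained nontrivial solutions by means of the fixed point index in a cone, in particular by comparing the slopes of the nonlinearity at zero and at infinity with certain eigenvalues. Their method needs sign and size conditions on $\alpha$ and $\beta$, and a Green's function that is positive on a strip. Sign-changing solutions of multi-point problems were found by Xu~\cite{Xu} through index computations. Solutions with prescribed nodal properties were found by Ma and O'Regan~\cite{MO}, Rynne~\cite{R1,R2} and Genoud and Rynne~\cite{GR} through bifurcation, under restrictions on the size of the coefficients in the BCs.

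Much more is known for local BCs. After the work of Ehrmann~\cite{Eh} and Nehari~\cite{Ne}, Hartman~\cite{Ha} showed that the superlinearity condition
\begin{equation}\label{sup}
\lim_{|u|\to\infty}\frac{h(t,u)}{u}=+\infty\quad\text{uniformly in }t
\end{equation}
yields infinitely many solutions under separated BCs; see also \cite{CHMZ,St}. It is also classical that, for separated BCs, a nontrivial solution exists as soon as some eigenvalue lies strictly between the slopes of $h$ at zero and at infinity. It is natural to ask how much of this theory survives for nonlocal BCs, and whether the restrictions in the nonlocal literature belong to the problem or to the methods. These are the questions that we address.

In Section~\ref{secex} we prove that no restriction at all on $\alpha$ and $\beta$ is needed if $h$ satisfies Nehari's monotonicity condition at infinity and has comparable growth for different values of $t$. In this case there are two solutions with exactly $n$ zeros for every large $n$ (Theorem~\ref{exist}). When the energy of every large solution stays within a fixed factor on $[0,1]$, the nonlocal terms are of lower order and can be handled by the classical arguments of \cite{CHMZ,Eh}. The difficulty is that this control is not available here. Even for $u''+q(t)u^3=0$, with $q$ continuous and positive, solutions can blow up inside the interval~\cite{CU}. We first construct \emph{one} solution with almost constant energy by Nehari's method of optimal partitions. Uniform estimates of this kind were used by Verzini~\cite{Ve} and by Ortega and Verzini~\cite{OV} to find bounded solutions on the line, and by Kunze and Ortega~\cite{KO} for twist maps. We then use this solution as a barrier, in the spirit of Aubry--Mather theory, for a Wa\.zewski type shooting argument, which does not need the BCs to be variational.

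In Section~\ref{secnon} we show that \eqref{sup} alone is not enough. We call the BCs \emph{two-point} if
\begin{equation}\label{two}
\alpha[u]=au(0)+bu(1),\quad \beta[u]=cu(0)+du(1),
\end{equation}
and \emph{self-adjoint} if, in addition, $c=-b$. For any BCs that are not self-adjoint we construct a smooth, odd, increasing and superlinear $h$ for which zero is the only solution (Theorem~\ref{nonex}).

In Section~\ref{seccrit} we deduce two necessary and sufficient conditions. If the BCs are not two-point, two large non-resonant slopes force a nontrivial solution if and only if an \emph{odd} number of eigenvalues lies between them (Theorem~\ref{parity}). In this range, therefore, no method can improve on the eigenvalue criterion given by the fixed point index. Moreover, Hartman's theorem holds for the BCs \eqref{bc} if and only if they are self-adjoint (Theorem~\ref{class}). Section~\ref{secexa} contains three examples.

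We denote by $\|\cdot\|$ the supremum norm.

\section{Infinitely many solutions for arbitrary functionals}\label{secex}
In this Section solutions belong to $W^{2,\infty}$ and satisfy \eqref{eq} almost everywhere. Our hypotheses are the following.
\begin{enumerate}
\item[$(C_1)$] The function $h:[0,1]\times\bR\to\bR$ is measurable in $t$ and Lipschitz in $u$ on bounded sets, uniformly in $t$, and $h(\cdot,0)$ is bounded.
\item[$(C_2)$] There are $p>1$ and $R>0$ such that, for every $t$, the quotient $h(t,u)/(|u|^{p-1}u)$ is positive and non-decreasing in $|u|$ on each of the half-lines $u\ge R$ and $u\le -R$.
\item[$(C_3)$] There is $K$ such that $h(t,u)/h(s,u)\le K$ for $t,s\in[0,1]$ and $|u|\ge R$.
\item[$(C_4)$] The functionals $\alpha,\beta:C[0,1]\to\bR$ are continuous, and for every $\eps>0$ there is $C_\eps$ such that $|\alpha[u]|+|\beta[u]|\le\eps\|u\|^{(p+1)/2}+C_\eps$.
\end{enumerate}
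Condition $(C_4)$ holds for all functionals \eqref{st}, and it allows nonlinear ones. No upper bound is imposed on the growth of $h$, which may be different at $+\infty$ and at $-\infty$.

We write $C$ for positive constants that depend only on $h$, and $X\asymp Y$ if $X/C\le Y\le CX$. We set $h(t,u)=h(0,u)$ for $t\notin[0,1]$. Let $g(u)=h(0,u)$ for $|u|\ge R$ and $g(u)=h(0,\pm R)(|u|/R)^p$ for $0\le\pm u\le R$. Put $G(u)=\int_0^ug$ and $H(t,u)=\int_0^uh(t,x)\,dx$. Then $G$ is convex and, for $\kappa\ge1$,
\begin{equation}\label{GH}
G(\kappa u)\ge\kappa^{p+1}G(u),\quad K^{-1}G-C\le H\le KG+C,\quad (p+1)H\le uh+C.
\end{equation}
For $e>0$ define $a_\pm(e)>0$ and $T(e)$ by
\[
G(\pm a_\pm(e))=e^2,\qquad T(e)=\frac{a_+(e)+a_-(e)}{e}.
\]
With $\gamma=(p-1)/(p+1)$ we have, for $\kappa\ge1$,
\begin{equation}\label{scal}
a_\pm(e)\le a_\pm(\kappa e)\le\kappa^{2/(p+1)}a_\pm(e),\qquad \kappa^{-1}T(e)\le T(\kappa e)\le\kappa^{-\gamma}T(e).
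\end{equation}
We measure the size of a solution by
\[
e_u(t)=\bigl(u'(t)^2+G(u(t))\bigr)^{1/2},
\]
and we call \emph{arch} a closed interval between two consecutive simple zeros.

\begin{lem}\label{arch}
Let $u$ solve \eqref{eq} and let $e=e_u(t_0)$ be large enough. Then $u$ can be continued so that $t_0$ lies in an arch, and in two arches if $u(t_0)=0$. On such an arch $e_u\asymp e$. Its length is $\asymp a_\pm(e)/e$, where $\pm$ is the sign of $u$ on it.
\end{lem}

\begin{proof}
Where $u$ is monotone we have $d(u'^2/2)=-h\,du$. Thus a fast solution crosses $[-R,R]$ with a bounded change of $u'^2$. For $|u|\ge R$ we have $-u''/g(u)\asymp1$, so the solution has a single turning value $U$ and then returns to zero. Here $|U|$ is large when $e$ is, and on the whole arch $u'^2\asymp G(U)-G(u)$. Hence $e_u^2\asymp G(U)$ and $|U|\asymp a_\pm(e)$. By convexity,
\[
(1-u/U)G(U)\le G(U)-G(u)\le G(U).
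\]
Integrating $dt=|du|/|u'|$ we find that the length is $\asymp|U|/\sqrt{G(U)}$.
\end{proof}

Fix $m\in(1,p)$ and put $\Psi(u)=|u|^{m-1}u$. We denote by $\vartheta_u$ a continuous determination of the polar angle of $(\Psi(u),-u')$. The sets of constant angle in the phase plane are the curves $\{(\kappa u,\kappa^mu'):\kappa>0\}$. Along each of them $u'^2+G(u)$ increases from $0$ to $\infty$, so $(\vartheta,e)$ are polar coordinates. The next Lemma says that, in these coordinates, the outer of two solutions overtakes the inner one.

\begin{lem}\label{twist}
There is $e_1>0$ such that $\vartheta_u$ is strictly increasing wherever $e_u>e_1$. Moreover, let $u,w$ be solutions with $\vartheta_u(t_0)=\vartheta_w(t_0)$ and $e_u(t_0)>e_w(t_0)>e_1$. Then $\vartheta_u(t)-\vartheta_w(t)$ has the sign of $t-t_0$ for $t$ near $t_0$.
\end{lem}

\begin{proof}
Where $u\ne0$, the function $Z_u=\tan\vartheta_u=-u'/\Psi(u)$ satisfies $Z_u'=Q(t,u,Z_u)$, with
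\[
Q(t,u,Z)=\frac{h(t,u)}{\Psi(u)}+m|u|^{m-1}Z^2.
\]
Writing $v=-Z\Psi(u)$, we have
\[
|u|^{m+1}Q=uh+mv^2,\qquad |u|^{m+1}\,u\,\partial_uQ=u(uh_u-mh)+m(m-1)v^2.
\]
For $|u|\ge R$, conditions $(C_2)$ and $(C_3)$ give $u(uh_u-mh)\ge(p-m)uh\ge1/C$. For $|u|\le R$ the terms that contain $h$ are bounded. So both right-hand sides are at least $1/C$ when $v^2+G(u)\ge e_1^2$ and $e_1$ is large. This proves the first claim.

Suppose that $u(t_0)\ne0$. Then $Z_u(t_0)=Z_w(t_0)$ and $u(t_0)/w(t_0)>1$. Away from $u=0$ the function $Q$ is locally Lipschitz in $(u,Z)$, uniformly in $t$. Hence $Z_u'-Z_w'$ has a positive lower bound almost everywhere near $t_0$. If $u(t_0)=0$, the claim follows from
\[
\cot\vartheta_u(t)=-|u'(t_0)|^{m-1}\Psi(t-t_0)(1+o(1))
\]
and the same formula for $w$.
\end{proof}

We call \emph{turn} an increase of $\vartheta_u$ by $2\pi$. Two turns contain a complete arch of each sign. Thus Lemma~\ref{arch} and \eqref{scal} give, for large $e$:
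\begin{equation}\label{turns}
\begin{gathered}
\text{if $e_u(t_0)=e$, the next two turns and the next five turns of $u$}\\
\text{both take a time $\asymp T(e)$, and $e_u\asymp e$ during them.}
\end{gathered}
\end{equation}
Over $n$ turns this only controls $e_u$ up to a factor $C^n$. To find a solution for which the factor is independent of $n$, we minimize. For an interval $I\subset[0,1]$ set
\[
J(u)=\int\Bigl(\frac{u'^2}{2}-H(t,u)\Bigr)dt,\qquad
c_\pm(I)=\inf\Bigl\{\sup_{\kappa\ge0}J(\kappa u):u\in H^1_0(I)\setminus\{0\},\ \pm u\ge0\Bigr\},
\]
where functions are extended by zero. Clearly $c_\pm(I)\ge0$, and $c_\pm(I)$ does not increase when $I$ is enlarged. Define $b_\pm(\ell)>0$ by $G(\pm b_\pm(\ell))=b_\pm(\ell)^2/\ell^2$. By \eqref{GH}, $b_\pm(\ell)\to\infty$ as $\ell\to0$, and $b_\pm(\ell)\asymp b_\pm(\ell')$ when $\ell\asymp\ell'$.

\begin{lem}\label{min}
There is $\ell_0>0$ such that the following hold for intervals of length $\ell\le\ell_0$.
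\begin{enumerate}
\item We have $c_\pm(I)\asymp b_\pm(\ell)^2/\ell$, and $c_\pm(I)$ is lower semicontinuous in the endpoints of $I$.
\item There is a solution $w$ of \eqref{eq} that has $I$ as an arch of sign $\pm$, is large enough for Lemma~\ref{arch} to apply, and satisfies $c_\pm(I)\asymp e_w\,a_\pm(e_w)$ on $I$.
\item If $I_\eps$ is obtained by moving an endpoint $t_0$ of $I$ so that the length becomes $\ell+\eps$, then $c_\pm(I_\eps)\le c_\pm(I)-\frac12w'(t_0)^2\eps+o(\eps)$ as $\eps\to0$ from either side.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the sign $+$ and drop it from the notation. We use $\int u'^2\ge4\|u\|^2/\ell$. If $\|u\|=\delta b$ with $\delta<1$, then \eqref{GH} gives $J(u)\ge(2\delta^2-K\delta^{p+1})b^2/\ell-C\ell$. For the symmetric tent function of height $xb$ we have $J\le2x^2b^2/\ell-\ell\,G(xb/2)/(2K)+C\ell$, and this is at most $Cb^2/\ell$ for all $x\ge0$. So $c(I)\asymp b^2/\ell$ for small $\ell$.

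Since $y(yh_u(t,y)-ph(t,y))\ge-C$ for almost every $y$, differentiation of $\kappa^{-p}xh(t,\kappa x)$ shows that
\[
xh(t,\kappa x)\ge\kappa^pxh(t,x)-C(\kappa^p-1)\quad\text{for }\kappa\ge1.
\]
Suppose that $J'(u)u=0$. If $\|u\|\le1$, then $J(u)\le C\ell<c(I)$. If $\|u\|\ge1$ and $\ell$ is small, then
\[
\frac{d}{d\kappa}J(\kappa u)\le-(\kappa^p-\kappa)\int u'^2+C\ell(\kappa^p-1)<0\quad\text{for }\kappa>1.
\]
It follows that $J$ has exactly one maximum point on each ray, and that this point has norm larger than $1$.

A minimizing sequence $u_k$ of such maximum points is bounded in $H^1$, by the last inequality in \eqref{GH}. A subsequence converges weakly and uniformly to some $u\ne0$, and $J(\kappa u)\le\liminf J(\kappa u_k)\le c(I)$ for all $\kappa$. So the infimum is attained. The same argument on varying intervals gives the lower semicontinuity.

Let $w$ be the maximum point of an optimal ray. Let $w_\eps\to w$ in $H^1$, with $0\le w_\eps\in H^1_0(I_\eps)$, and let $\kappa_\eps w_\eps$ maximize $J$ on its ray. By uniqueness $\kappa_\eps\to1$, and
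\begin{equation}\label{var}
c(I_\eps)\le c(I)+J(\kappa_\eps w_\eps)-J(\kappa_\eps w).
\end{equation}
Taking $I_\eps=I$ and $w_\eps=w+\eps\varphi$, we find that $w''+h(t,w)\le0$ in the interior of $I$, with equality where $w>0$. Since $J'(w)w=0$ and $J(w)$ is large, $\|w\|$ is large. By Lemma~\ref{arch}, $w$ has nonzero slopes at the ends of the component of $\{w>0\}$ where it attains its maximum. An end interior to $I$ would be a convex corner, which the differential inequality excludes. So $I$ is an arch. With $e=e_w(t)$, $t\in I$, we have $\ell\asymp a(e)/e$, that is, $G(a(e))/a(e)^2\asymp\ell^{-2}$. Hence $a(e)\asymp b(\ell)$ and (2) follows.

For (3), keep $w$ unchanged up to the point at distance $\eta=|\eps|^{2/3}$ from $t_0$, and continue affinely to the value zero at the new endpoint. This changes $\int w'^2$ by $-w'(t_0)^2\eps+o(\eps)$. For bounded $\kappa$, it changes $\int H(t,\kappa w)$ by $O(\eta^2)=o(\eps)$. Now apply \eqref{var}.
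\end{proof}

Let $v_n$ be defined by $T(v_n)=1/n$. By \eqref{scal}, $v_n\to\infty$.

\begin{pro}\label{good}
For every large $n$ there is a solution $w$ of \eqref{eq} with $w(0)=w(1)=0$ and $w'(0)>0$, that has exactly $n$ arches in $[0,1]$ and satisfies $e_w\asymp v_n$ on $[0,1]$.
\end{pro}

\begin{proof}
Given a partition $0=t_0<\dots<t_n=1$, assign alternating signs to its intervals, starting with $+$. Let $c_i=c_\pm([t_{i-1},t_i])$ be the cost of the $i$th interval. We minimize $\sum c_i$. If the intervals $i$ and $i+1$ are merged with a neighbouring interval, the alternation of signs is kept and the number of intervals drops by two. By the monotonicity of $c_\pm$, the total cost drops by at least $c_i+c_{i+1}$.

Suppose that some interval has length at least $\ell_0$. Divide it into three equal parts, which costs at most $C$. Then remove, by merging, a pair that contains an interval of length at most $1/n$. The saving tends to infinity with $n$. Thus, for large $n$, every partition whose cost is within $1$ of the infimum has all lengths less than $\ell_0$. For fixed $n$ these lengths are also bounded away from zero. By Lemma~\ref{min}(1) there is a minimizing partition.

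Join the solutions given by Lemma~\ref{min}(2) into a function $w$. Moving $t_i$ in both directions and using Lemma~\ref{min}(3), we see that the two slopes at $t_i$ have the same square. They also have the same sign, so $w$ solves \eqref{eq}. Put $s_i=|w'(t_i)|$ and $\mu_i=c_i+c_{i+1}$ for $1\le i<n$. Then
\begin{equation}\label{mu}
\mu_i\asymp s_i\bigl(a_+(s_i)+a_-(s_i)\bigr).
\end{equation}

We claim that $\mu_i\le C\mu_j$ for all $i,j$. If $|i-j|\le1$, this follows from Lemma~\ref{arch}. Otherwise, let $\ell,\ell'$ be the lengths of the intervals $j$ and $j+1$. Replace them by four intervals of lengths $\ell/2,\ell'/2,\ell/2,\ell'/2$. By Lemma~\ref{min}(1) these cost at most $C\mu_j$. Then remove the pair $i,i+1$ by merging, which saves at least $\mu_i$. The new partition has $n$ intervals, so the claim follows from minimality.

Since $a_\pm$ are increasing, \eqref{mu} gives $s_i\asymp s_1$ for all $i$, and so $e_w\asymp s_1$ on $[0,1]$. Adding the lengths of the arches we get $nT(s_1)\asymp1$. By \eqref{scal}, $s_1\asymp v_n$.
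\end{proof}

We can now prove the main result of this Section.

\begin{thm}\label{exist}
Assume $(C_1)$--$(C_4)$. There is $n_0$ such that, for every $n\ge n_0$, the BVP \eqref{eq}--\eqref{bc} has two solutions with exactly $n$ zeros in $(0,1)$, all simple, one with $u(0)>0$ and one with $u(0)<0$. They satisfy
\[
e_u\asymp v_n\ \text{ on }[0,1],\qquad \|u\|\asymp v_n/n,
\]
with constants independent of $n$, $\alpha$ and $\beta$.
\end{thm}

\begin{proof}
Let $v=v_n$ and let $w$ be as in Proposition~\ref{good}, with $\vartheta_w(0)=-\pi/2$ and $\vartheta_w(1)=n\pi-\pi/2$. Fix $j\in\{0,-1\}$ and write $\sigma=\vartheta_u-\vartheta_w$. We consider the solutions $u$ whose initial data lie in the rectangle
\[
\mathcal R:\qquad j\pi\le\sigma(0)\le(j+1)\pi,\qquad v/M\le e_u(0)\le Mv,
\]
where $M$ is a large constant depending only on $h$, and $n$ is then taken large. Let $\tau$ be the first time in $[0,1]$ at which $|\sigma|=2\pi$, and let $\tau=1$ if there is none.

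\emph{Step 1: bounds up to the time $\tau$.} Suppose that $e_u(t_0)=Mv$ for some $t_0\le\tau$. By \eqref{turns} and \eqref{scal}, the next five turns of $u$ take a time at most $CM^{-\gamma}T(v)$. If $M$ is large, $w$ makes less than two turns in this time and $e_u>e_w$ throughout. So $\sigma$ would increase by more than $6\pi$, and $\tau$ occurs before these five turns are completed. In the same way, if $e_u(t_0)=v/M$, then $w$ makes five turns before $u$ makes two, $e_u<e_w$ meanwhile, and $\tau$ occurs within this time.

Hence, once $e_u$ reaches an end of $[v/M,Mv]$, at most five turns of $u$ remain before $\tau$. It follows that $u$ exists on $[0,\tau]$ and that
\begin{equation}\label{band}
e_u\asymp v\quad\text{on }[0,\tau].
\end{equation}
Now take $t_0=0$. The times above are $O(1/n)$, so $\tau<1$, and Lemma~\ref{twist} gives the direction of the exit:
\begin{equation}\label{exit}
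\sigma(\tau)=2\pi\ \text{ if }e_u(0)=Mv,\qquad \sigma(\tau)=-2\pi\ \text{ if }e_u(0)=v/M.
\end{equation}

\emph{Step 2: continuity.} Suppose that $|\sigma(\tau)|=2\pi$. Then $e_u(\tau)\ne e_w(\tau)$. Otherwise $u\equiv w$ by uniqueness and $\sigma$ is constant, whereas $|\sigma(0)|\le\pi$. By Lemma~\ref{twist}, applied with $\vartheta_w\pm2\pi$, we have $|\sigma|>2\pi$ immediately after $\tau$. Therefore $\tau$, $\sigma(\tau)$ and the stopped solution $\tilde u(t)=u(\min\{t,\tau\})\in C[0,1]$ are continuous on $\mathcal R$. By \eqref{band} and \eqref{scal}, $\|\tilde u\|\le Cv^{2/(p+1)}$. Then $(C_4)$ gives, uniformly on $\mathcal R$,
\begin{equation}\label{small}
|\alpha[\tilde u]|+|\beta[\tilde u]|=o(v)\quad\text{as }n\to\infty.
\end{equation}

\emph{Step 3: the boundary conditions.} Let $F_0=u'(0)-\alpha[\tilde u]$. On the sides $\sigma(0)=j\pi$ and $\sigma(0)=(j+1)\pi$ of $\mathcal R$ we have $u(0)=0$ and $|u'(0)|\ge v/M$, with opposite signs of $u'(0)$. By \eqref{small}, $F_0$ has opposite strict signs on these two sides.

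If $j\pi\le\sigma(\tau)\le(j+1)\pi$, then $\tau=1$ and we put
\[
\zeta=(-1)^{n+j+1}\bigl(u'(1)-\beta[u]\bigr),\qquad F_1=\max\{-1,\min\{1,\zeta\}\}.
\]
At the two ends of this range $u(1)=0$ and $|u'(1)|\asymp v$. By \eqref{small}, $\zeta<-1$ at the lower end and $\zeta>1$ at the upper end. So $F_1$ extends continuously to $\mathcal R$ if we set $F_1=-1$ for $\sigma(\tau)<j\pi$ and $F_1=1$ for $\sigma(\tau)>(j+1)\pi$. By \eqref{exit}, $F_1$ has opposite signs on the other two sides of $\mathcal R$.

The Poincar\'e--Miranda Theorem gives a common zero of $F_0$ and $F_1$. The corresponding $u$ solves \eqref{eq}--\eqref{bc}, and
\[
|\vartheta_u(0)-j\pi|<\pi/2,\qquad |\vartheta_u(1)-(n+j)\pi|<\pi/2.
\]
Hence $(-1)^ju(0)>0$ and $u$ has exactly $n$ zeros. The estimates follow from \eqref{band} and the identity $a_+(v)+a_-(v)=v/n$.
\end{proof}

\begin{rem}
The growth allowed in $(C_4)$ is optimal. Take $h=|u|^{p-1}u$, $\beta=0$ and $\alpha[u]=\|u\|^{(p+1)/2}$. Conservation of energy gives $u'(0)^2\le\frac{2}{p+1}\|u\|^{p+1}$, so zero is the only solution.
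\end{rem}

\section{Non-existence of nontrivial solutions}\label{secnon}
From now on $\alpha$ and $\beta$ are given by \eqref{st}. Put $L_0[u]=u'(0)-\alpha[u]$ and $L_1[u]=u'(1)-\beta[u]$. For a potential $\rho\in L^1[0,1]$, let $y_1,y_2$ be solutions of $y''+\rho y=0$ with $y_1y_2'-y_1'y_2=1$, and define
\[
D(\rho)=L_0[y_1]L_1[y_2]-L_0[y_2]L_1[y_1].
\]
This number does not depend on the choice of $y_1,y_2$, and it is continuous on $L^1$. We say that $\rho$ is \emph{non-resonant} if $D(\rho)\ne0$. The real eigenvalues of $-u''$ under \eqref{bc} are the constants $\lambda$ with $D(\lambda)=0$.

We first show that a path of non-resonant potentials can be turned into a nonlinearity.

\begin{lem}\label{real}
Let $\rho_s$, $s\ge0$, be a continuous path in $L^1$ of non-resonant potentials with $\rho_s\ge1$. Then there is $h\in C^\infty([0,1]\times\bR)$, odd in $u$ and with $h_u>0$, such that zero is the only solution of \eqref{eq}--\eqref{bc}. Moreover, we can arrange the following.
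\begin{enumerate}
\item If $\inf\rho_s\to\infty$, then \eqref{sup} holds. If in addition $\sup\rho_s/\inf\rho_s\to1$, then $h(t,u)/h(0,u)\to1$ uniformly as $|u|\to\infty$.
\item If $\rho_0=\lambda_0$ and $\rho_s=\lambda_\infty$ for large $s$, with $\lambda_0,\lambda_\infty$ constant, then $h=\lambda_0u$ for small $|u|$ and $h=\lambda_\infty u$ for large $|u|$.
\end{enumerate}
\end{lem}

\begin{proof}
Mollify $\rho_s$ at the points of a sufficiently fine, locally finite mesh, and join the results by convex combinations that depend smoothly on $s$. The non-resonant set is open, and these operations keep the assumptions in (1) and (2). So we may suppose that $\rho_s(t)$ is smooth on $\bR\times[0,1]$ and that $\rho_s=\rho_0$ for $s\le0$.

There is a locally bounded function $N$ such that $\|u\|\le N(s)\|u''+\rho_su\|$ for all $u\in C^2[0,1]$ that satisfy \eqref{bc}. Let $\Gamma(s)=\sup_{r\le s}\|\partial_r\rho_r\|$. Choose a smooth $\eta:\bR\to(0,1]$ with
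\[
\eta'\ge-1,\qquad \eta\,\Gamma\,(1+N)<1.
\]
Let $S$ solve $xS'(x)=\eta(S(x))$ on $(0,\infty)$, with $S(1)=0$. Then $S$ increases to $+\infty$. We define
\[
h(t,u)=\rho_{S(|u|)}(t)\,u,
\]
so that $h=\rho_0u$ for $|u|\le1$. This function is smooth and odd, it satisfies $h_u\ge1-\eta\Gamma>0$, and (1) and (2) hold.

The function $x^2S'(x)=x\eta(S(x))$ has derivative $\eta(1+\eta')\ge0$. Therefore, for $0<x\le X$,
\[
x\bigl(S(X)-S(x)\bigr)\le xX^2S'(X)\int_x^X\frac{dy}{y^2}\le X\eta(S(X)).
\]
Suppose that $u$ is a solution with $X=\|u\|>0$, and put $s=S(X)$. Then
\[
X\le N(s)\bigl\|(\rho_s-\rho_{S(|u|)})u\bigr\|\le N(s)\Gamma(s)\eta(s)X<X,
\]
a contradiction.
\end{proof}

For separated BCs, Sturm's theory shows that no path of non-resonant potentials tends to $+\infty$. We construct such paths for other BCs from the following blocks. Fix a large frequency $\nu$ and write $U=(u,u'/\nu)$. For $\Lambda\ge1$ put $k=\nu(1+1/\Lambda)/2$. The block $P(\Lambda)$ is the potential equal to $k^2$ for a time $\pi/(2k)$, and then to $(\Lambda k)^2$ for a time $\pi/(2\Lambda k)$. Let $P^*(\Lambda)$ be its mirror image. Both blocks have length $\pi/\nu$, are at least $\nu^2/4$, and reduce to $\nu^2$ for $\Lambda=1$. A quarter of a period with frequency $k$ maps $(u,u')$ to $(u'/k,-ku)$. So the blocks act by
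\begin{equation}\label{block}
P(\Lambda):(u,u')\mapsto-(u/\Lambda,\Lambda u'),\qquad P^*(\Lambda):(u,u')\mapsto-(\Lambda u,u'/\Lambda).
\end{equation}
The same computation shows that, for every $\Lambda$, inside $P(\Lambda)$ the value $|u|$ is at most twice the value of $|U|$ at the entrance. Inside $P^*(\Lambda)$ it is at most twice the value of $|U|$ at the exit.

Put $\nu_n=(n+\frac12)\pi$.

\begin{lem}\label{inner}
Suppose that the BCs are not two-point. For every large $n$, the constants $\nu_n^2$ and $\nu_{n+2}^2$ are joined by a path of non-resonant potentials $\rho\ge\nu_n^2/4$. If $dA$ and $dB$ have finite supports, the path can be chosen so that $\rho=\nu_n^2(1+o(1))$ uniformly as $n\to\infty$.
\end{lem}

\begin{proof}
Let $\nu=\nu_n$ and
\[
\alpha_z=\int_z^{z+\pi/\nu}\sin\nu(t-z)\,dA(t),\qquad \beta_z=\int_z^{z+\pi/\nu}\sin\nu(t-z)\,dB(t).
\]
There is a continuous $\chi$, with compact support in $(0,1)$, such that $(\int\chi\,dA,\int\chi\,dB)\ne0$. This vector is the limit of $\frac\nu2\int\chi(z)(\alpha_z,\beta_z)\,dz$ as $\nu\to\infty$. So for every large $n$ there is $z$ in the support of $\chi$ with $(\alpha_z,\beta_z)\ne0$. After the change $t\mapsto1-t$, if needed, we have $|\alpha_z|\le|\beta_z|\ne0$.

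For $M\in[1,3]$ and $\Lambda\ge1$ consider the potential made of
\[
P^*(M)\ \text{on }\bigl[0,\tfrac\pi\nu\bigr],\quad P(\Lambda)\ \text{on }\bigl[z-\tfrac\pi\nu,z\bigr],\quad \nu^2\ \text{on }\bigl[z,z+\tfrac\pi\nu\bigr],\quad P^*(\Lambda)\ \text{on }\bigl[z+\tfrac\pi\nu,z+\tfrac{2\pi}\nu\bigr],
\]
and equal to a constant $\omega^2$ on each of the two remaining intervals, with $\omega=\nu+O(1)$. Set $\omega=\nu$ on the four intervals above, and let $\varphi=\int_0^z\omega$ and $\psi=\int_z^1\omega$. Since $z$ stays away from $0$ and $1$, we can vary $\varphi$ and $\psi$ independently by up to $4\pi$.

Describe a solution by the pair $(x,y)=-U(z-\pi/\nu)$. By \eqref{block},
\[
u(t)=\frac x\Lambda\cos\nu(t-z)+\Lambda y\sin\nu(t-z)\quad\text{on }\bigl[z,z+\tfrac\pi\nu\bigr],
\]
and $U(z+2\pi/\nu)=(x,y)$. Outside $[z,z+\pi/\nu]$ we have $u=O(|x|+|y|)$, uniformly in $\Lambda$. On the two long intervals, $U$ is transported by the rotation through the angle $\int\omega$, up to an error $O(1/\nu)$. Hence
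\begin{align*}
\nu^{-1}L_0[u]&=\bigl(M\sin\varphi+O(\nu^{-1})\bigr)x+\bigl(M\cos\varphi-\Lambda\alpha_z/\nu+O(\nu^{-1})\bigr)y,\\
\nu^{-1}L_1[u]&=\bigl(-\sin\psi+O(\nu^{-1})\bigr)x+\bigl(\cos\psi-\Lambda\beta_z/\nu+O(\nu^{-1})\bigr)y.
\end{align*}
The solutions with $(x,y)=(1,0)$ and $(0,1)$ have Wronskian $\nu$. Thus, uniformly in $\Lambda$,
\begin{equation}\label{det}
\frac{D(\rho)}{\nu}=M\sin(\varphi+\psi)+O(\nu^{-1})-\frac\Lambda\nu\Bigl(M\beta_z\sin\varphi+\alpha_z\sin\psi+O(|\beta_z|\nu^{-1})\Bigr).
\end{equation}
For $\Lambda=1$ the last term is $O(1/\nu)$.

Let $\varsigma=\sin\nu=(-1)^n$. We start from $\rho=\nu^2$, where $M=\Lambda=1$ and $\varphi+\psi=\nu$, and make the following moves.
\begin{enumerate}
\item Increase $M$ to $3$. Then vary $\varphi$, keeping $\varphi+\psi=\nu$, until $\beta_z\sin\varphi=-\varsigma|\beta_z|$.
\item Increase $\Lambda$ to $5\nu/|\beta_z|$.
\item Increase $\psi$ by $2\pi$.
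\item Decrease $\Lambda$ to $1$, and then $M$ to $1$.
\item Deform $\omega$ linearly into the constant $\nu+2\pi$.
\end{enumerate}
When $M=3$ and $\beta_z\sin\varphi=-\varsigma|\beta_z|$, the last term of \eqref{det}, with its minus sign, has the sign $\varsigma$ and modulus at least $\Lambda|\beta_z|/\nu$, whatever the value of $\psi$. In moves (1), (2) and (4) we have $\sin(\varphi+\psi)=\varsigma$, so $\varsigma D>0$. In move (3) the last term has modulus at least $5$ and dominates. In move (5) we have $\int_0^1\omega=\nu+2\pi$, and the same estimate by rotations gives $D/\nu=\varsigma+O(1/\nu)$. So the whole path is non-resonant.

If the supports are finite, centre $[z,z+\pi/\nu]$ at an interior atom. Then $\beta_z$ is independent of $n$ and $\Lambda=O(\nu)$. Replace each of the three blocks by $N=\lfloor\sqrt\nu\rfloor$ consecutive blocks of the same type, whose parameter is the $N$th root of the original one. These chains have length $o(1)$, and their interiors carry no mass of $dA$ or $dB$. So \eqref{det} still holds, with $(x,y)=(-1)^NU(z-N\pi/\nu)$. All the parameters of the blocks now tend to $1$, which proves the last claim.
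\end{proof}

\begin{lem}\label{ends}
Suppose that the BCs are two-point and not self-adjoint. Then there is a continuous path of non-resonant potentials $\rho_\nu\ge\nu^2/4$, defined for all large $\nu$.
\end{lem}

\begin{proof}
With the notation \eqref{two}, let $\Phi\in SL_2(\bR)$ be the matrix that maps $(u(0),u'(0)-au(0))$ to $(u(1),u'(1)-du(1))$ along the solutions of $u''+\rho u=0$. A direct computation gives
\begin{equation}\label{D2}
D(\rho)=c-b-\Phi_{21}-bc\,\Phi_{12}.
\end{equation}
The potential $\nu^2$ on an interval of length $\theta/\nu$ acts on $U$ as the rotation
\[
R_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
Every matrix in $SL_2(\bR)$ is a product of two rotations and a positive diagonal matrix. By \eqref{block}, any fixed such matrix is the action on $U$ of a potential that is at least $\nu^2/4$, has length $O(1/\nu)$ and depends continuously on $\nu$. Also, a block $P(\sqrt\nu)$ at the left end turns the data $(u,u')$ into $U=-(u,u')/\sqrt\nu$, and a block $P^*(\sqrt\nu)$ at the right end does the opposite.

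We concatenate such pieces and fill the rest of $[0,1]$ with two equal intervals where $\rho=\nu^2$. For any fixed $E\in SL_2(\bR)$ and $\kappa>0$, this produces a continuous path $\rho_\nu\ge\nu^2/4$ with
\[
\Phi=\begin{pmatrix}1&0\\0&\kappa\end{pmatrix}R_\theta ER_\theta\begin{pmatrix}1&0\\0&1/\kappa\end{pmatrix},\qquad\theta=\theta(\nu).
\]
If $bc\le0$, then $|b|\ne|c|$, because $c\ne-b$. Take $E=I$ and $\kappa$ strictly between $|b|$ and $|c|$. Then \eqref{D2} gives
\[
|D|\ge|b|+|c|-\kappa-|bc|/\kappa>0.
\]
If $bc>0$, take $\kappa=\sqrt{bc}$. The symmetric traceless part of $R_\theta ER_\theta$ does not depend on $\theta$. Hence $D=c-b-\kappa(E_{12}+E_{21})$, which is nonzero for a suitable $E$.
\end{proof}

We join the paths of Lemma~\ref{inner} for $n,n+2,n+4,\dots$, or take the path of Lemma~\ref{ends}, and apply Lemma~\ref{real}. This proves the following result.

\begin{thm}\label{nonex}
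Suppose that the BCs are not self-adjoint. Then there is $h\in C^\infty([0,1]\times\bR)$, odd in $u$, with $h_u>0$ and satisfying \eqref{sup}, such that zero is the only solution of \eqref{eq}--\eqref{bc}. For multi-point BCs that are not two-point, we can also require that $h(t,u)/h(0,u)\to1$ uniformly as $|u|\to\infty$.
\end{thm}

\begin{rem}
In the last case $(C_1)$ and $(C_3)$ hold. Therefore $(C_2)$ cannot be weakened to \eqref{sup} in Theorem~\ref{exist}. We do not know whether $(C_3)$ can be omitted.
\end{rem}

\section{Necessary and sufficient criteria for the existence of nontrivial solutions}\label{seccrit}
We say that a continuous $h$ has \emph{slopes} $\lambda_0$ and $\lambda_\infty$ if $h(t,u)/u$ tends to $\lambda_0$ as $u\to0$ and to $\lambda_\infty$ as $|u|\to\infty$, uniformly in $t$.

\begin{thm}\label{parity}
Suppose that the BCs are not two-point. There is $\lambda_*$ such that, for all non-resonant $\lambda_0,\lambda_\infty\in[\lambda_*,\infty)$, the following are equivalent.
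\begin{enumerate}
\item For every continuous $h$ with slopes $\lambda_0$ and $\lambda_\infty$, the BVP \eqref{eq}--\eqref{bc} has a nontrivial solution.
\item The number of real eigenvalues between $\lambda_0$ and $\lambda_\infty$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
Taking $y_1=\cos\omega t$ and $y_2=\omega^{-1}\sin\omega t$, we find $D(\omega^2)=\omega\sin\omega+r(\omega)$, where $r$ and $r'$ are bounded for $\omega\ge1$. So, for large $n$, $D(\nu_n^2)$ has the sign $(-1)^n$ and $D$ has exactly one zero in $(\nu_n^2,\nu_{n+1}^2)$. If $\lambda_*$ is large, (2) therefore means that $D(\lambda_0)D(\lambda_\infty)<0$.

The implication from (2) to (1) is a standard index argument. For $(u,\xi)\in C[0,1]\times\bR^2$ put
\[
y(t)=\xi_1+\xi_2t-\int_0^t(t-s)h(s,u(s))\,ds,\qquad \mathcal T(u,\xi)=\bigl(y,\ \xi-(L_0[y],L_1[y])\bigr).
\]
The map $\mathcal T$ is completely continuous, and its fixed points correspond to the solutions. Let $h=\lambda u$, with $\lambda$ non-resonant. We can eliminate $u$ through the Volterra equation, whose operator has spectral radius zero, and we are left with a $2\times2$ matrix of determinant $D(\lambda)$. So the index of this linear map is the sign of $D(\lambda)$. For $h$ as in (1), the indices of $\mathcal T$ on small and large balls are thus the signs of $D(\lambda_0)$ and $D(\lambda_\infty)$. They differ, and there is a nontrivial fixed point.

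If (2) fails, then $\lambda_0$ and $\lambda_\infty$ are joined through non-resonant constants to some $\nu_n^2$ and $\nu_{n'}^2$, with $n-n'$ even. By Lemma~\ref{inner} they are joined to each other through non-resonant potentials. Lemma~\ref{real}(2) then shows that (1) fails.
\end{proof}

\begin{rem}
Theorem~\ref{parity} concerns large slopes. When one slope is small, positivity can give more information than the parity of the index, as in the criteria of \cite{IPT,WL}.
\end{rem}

We now turn to superlinear problems. The proof for self-adjoint BCs follows Hartman~\cite{Ha}, and we include it in order to cover the case $b\ne0$. For $L\ge1$ let $h_L=h$ for $|u|\le L$ and $h_L(t,u)=h(t,\pm L)|u|/L$ for $\pm u\ge L$.

\begin{lem}\label{apriori}
Let $h$ be continuous and satisfy \eqref{sup}. For every $k$ there is $C_k\ge1$ such that, if $L\ge C_k$, every solution of $u''+h_L(t,u)=0$ on $[0,1]$ with at most $k$ zeros satisfies $\|u\|+\|u'\|\le C_k$.
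\end{lem}

\begin{proof}
Let $\lambda=\pi^2(k+1)^2+1$. For large $L$, on every interval without zeros we have $|u|''+\lambda|u|\le C$, with $C$ independent of $L$. There is such an interval of length $1/(k+1)$. Multiplying by its first Dirichlet eigenfunction $\phi$ and integrating, we obtain a bound for $\int|u|\phi$. Since $|u|\ge0$ and $|u|''\le C$, this bounds $u$ and $u'$ at the midpoint.

On any interval without zeros, the inequality $|u|''\le C$ bounds $|u|$ in terms of the values of $u$ and $u'$ at one point. The equation then bounds $u''$ and $u'$, uniformly in $L$. We conclude by repeating this across at most $k$ zeros.
\end{proof}

We use the Poincar\'e--Birkhoff Theorem in the following form~\cite{Di,Re}. Let $F$ be a homeomorphism of the plane that preserves area and orientation and fixes the origin, and let $j\in\bZ$. Suppose that a lift of $F$ advances the polar angle by less than $2\pi j$ on one circle centred at the origin, and by more than $2\pi j$ on another. Then $F$ has a fixed point between the circles at which the advance equals $2\pi j$.

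\begin{thm}\label{class}
For arbitrary functionals \eqref{st}, the following are equivalent.
\begin{enumerate}
\item The BCs are self-adjoint.
\item For every $h\in C^1$ that satisfies $h(t,0)=0$ and \eqref{sup}, the BVP \eqref{eq}--\eqref{bc} has infinitely many solutions.
\item For every such $h$, the BVP \eqref{eq}--\eqref{bc} has a nontrivial solution.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{nonex}.

Assume (1). Let $j$ be a large integer, $k=4j$ and $L=C_k$. The time-one map $\Pi$ of $u''+h_L(t,u)=0$ is an area-preserving homeomorphism of the phase plane that fixes the origin. The clockwise angle swept by a nontrivial solution equals $\pi$ times its number of zeros, up to a bounded error. For initial data on a small circle this angle is bounded independently of $j$. On a circle of radius larger than $C_k$ it is at least $4\pi j-O(1)$, by Lemma~\ref{apriori}.

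If $b\ne0$, the BCs can be written as $(u,u')(1)=E\,(u,u')(0)$, with $\det E=-c/b=1$. A lift of $E^{-1}$ changes angles by a bounded amount. The Poincar\'e--Birkhoff Theorem, applied to $E^{-1}\Pi$, gives a solution of the truncated equation that satisfies \eqref{bc} and has $2j+O(1)$ zeros. If $b=0$, the BCs are separated. We then obtain such a solution by applying the intermediate value theorem to the final angle, along a ray of initial data with $u'(0)=au(0)$.

For large $j$ this solution has at most $k$ zeros. By Lemma~\ref{apriori} it satisfies $\|u\|\le L$, so it solves \eqref{eq}. Since $j$ is arbitrary, (2) follows.
\end{proof}

\section{Examples}\label{secexa}
In this Section $q$ is a measurable function that lies between two positive constants. The BCs of the first example are taken from \cite{IPT}.

\begin{exa}
Consider the BVP
\[
u''+\omega^2u+q(t)u^3=f(t),\quad u'(0)=u(0)+u(1),\quad u'(1)=\int_0^1u(t)\sin\pi t\,dt,
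\]
where $f$ is bounded and measurable. Conditions $(C_1)$--$(C_4)$ hold with $p=2$, and $v_n\asymp n^2$. By Theorem~\ref{exist}, for every large $n$ there are two solutions with $n$ zeros and $\|u\|\asymp n$. This is true for every $\omega$. In particular it is true for $\omega\ge\pi$, where the Neumann Green's function either does not exist or has no strip of positivity.
\end{exa}

The next two examples are thermostat models.

\begin{exa}
Consider the BCs
\[
u'(0)=0,\quad u'(1)=-\kappa u(\eta),\qquad 0<\eta<1.
\]
For every $\kappa\in\bR$, Theorem~\ref{exist} gives infinitely many solutions of $u''+q(t)\sinh u=0$. On the other hand, for every $\kappa\ne0$, however small, Theorem~\ref{nonex} gives a smooth superlinear $h$, with $h(t,u)/h(0,u)\to1$, for which zero is the only solution. If the controller is switched off, that is, if $\kappa$ is replaced by $0$, the same equation has infinitely many solutions by Theorem~\ref{class}.

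Here $D(\lambda)=\sqrt\lambda\sin\sqrt\lambda-\kappa\cos(\eta\sqrt\lambda)$. By Theorem~\ref{parity}, for $\kappa\ne0$, two large non-resonant slopes force a nontrivial solution exactly when this function has opposite signs at them.
\end{exa}

\begin{exa}
Suppose that each end of the bar is regulated by the temperature at the other end:
\[
u'(0)=bu(1),\quad u'(1)=cu(0).
\]
By Theorem~\ref{class}, every superlinear $h\in C^1$ with $h(t,0)=0$ yields a nontrivial solution if and only if $b+c=0$. For $h=q(t)|u|^{p-1}u$ with $p>1$, Theorem~\ref{exist} gives infinitely many solutions for all $b$ and $c$.
\end{exa}

\end{document}
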